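# One invariant for mergesorts

Claude

*Autonomous unpublished manuscript*

*Correctness and stability from a path in a tournament*

**Abstract.** Cohen and Sakaguchi characterized stable mergesort functions by relational parametricity and proved that their characterization implies functional correctness. We give a shorter proof of this theorem at full strength, including the backward merge used for tail-recursive and smooth mergesorts and the stability statement for non-transitive relations. A comparison function defines a tournament on the positions of the input. One lemma about merging and one instance of parametricity show that the output follows a Hamiltonian path of this tournament. The permutation property, sortedness, stability and commutation with filtering can all be read off that path.

## 1 Introduction

Implementations of mergesort differ in where they cut the input, in which order they merge the pieces, and from which end they merge. Cohen and Sakaguchi [4] showed that one correctness proof can serve many such variants. Their *characteristic property* asks for an abstract version of the sort function that

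1. gives back the sort function when supplied with the merge operations,
2. gives the identity when supplied with concatenation, and
3. is relationally parametric.

Their main theorem is that this property implies functional correctness, including stability. To prove it, they derive an induction principle and apply it to three invariants, with two merge cases each. They then use parametricity again to show that sorting is natural, which lets them transfer the commutation of sorting and filtering to lists of indices.

Our proof rests on one observation. By the second condition, a merge only ever asks whether $x_i\le x_j$ for input positions $i<j$. Record each possible answer as an arc, from $i$ to $j$ for "yes" and from $j$ to $i$ for "no". The result is a tournament, whatever the relation $\le$ may be, and merging turns two paths of this tournament into one. The output is therefore a Hamiltonian path (Lemma 3.4).

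This invariant assumes neither totality nor transitivity. Those hypotheses enter only afterwards, to describe the arcs, when the algorithm is no longer involved. Table 1 shows what is saved.

| | Proof in [4] | This proof |
|---|---|---|
| Invariants carried through the sort | 3 | 1 |
| Uses of the parametricity of the abstract sort | 2 | 1 |
| Auxiliary facts about merging | 4, imported | 1, proved here |
| Naturality of the sort | needed | not needed |

*Table 1. Ingredients of the two proofs of Theorem 3.6. Section 5 itemizes the counts.*

**Disclaimer.** The characterization and the correctness statements are due to [4]. Finding Hamiltonian paths by sorting and breaking ties by position are also known ideas (Section 5). Our contribution is the proof, which uses no lemma from [4] or from a library.

**Outline.** Section 2 fixes notation. Section 3 states the characterization and gives the whole proof. Sections 4 and 5 discuss limitations and related work, and Section 6 concludes. Appendix A recovers the remaining generic results of [4].

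## 2 Preliminaries

### 2.1 Lists and relations

We write $uv$ or $\mathsf{cat}\,u\,v$ for concatenation, $au$ for $[a]u$, and $ua$ for $u[a]$. We put $\mathsf{single}\,a=[a]$. The list $\mathsf{filter}_p\,u$ consists of the entries of $u$ that satisfy $p$, in their original order.

An *interleaving* of $u$ and $v$ is a list that can be partitioned into the two subsequences $u$ and $v$. It is a permutation of $uv$. If it is nonempty, its first entry is the first entry of $u$ or of $v$, and likewise for its last entry.

A *comparison* on a type $T$ is any function ${\le}:T\to T\to\mathsf{bool}$. It is *total* if $a\le b$ or $b\le a$ for all $a,b$, and a *total preorder* if it is also transitive. We write $a\equiv b$ when both $a\le b$ and $b\le a$.

A list is *sorted* by a relation if each entry is related to the next one. It is *pairwise sorted* if each entry is related to all later ones. The two notions agree for transitive relations.

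### 2.2 Merge functions

Both merge functions return the other argument when one argument is empty. Otherwise, the *forward merge* $\curlywedge_\le$ compares the first entries:

$$
au\curlywedge bv=\begin{cases}a\,(u\curlywedge bv)&\text{if }a\le b,\\ b\,(au\curlywedge v)&\text{otherwise.}\end{cases}\tag{1}
$$

The *backward merge* is defined by $u\curlyvee_\le v=\mathsf{rev}(\mathsf{rev}\,v\curlywedge_\ge\mathsf{rev}\,u)$, where $\mathsf{rev}$ is reversal and $\ge$ is the converse of $\le$. Substituting (1) shows that it compares the last entries:

$$
ua\curlyvee vb=\begin{cases}(ua\curlyvee v)\,b&\text{if }a\le b,\\ (u\curlyvee vb)\,a&\text{otherwise.}\end{cases}\tag{2}
$$

### 2.3 Parametricity

An *abstract sort* is a function $\mathsf{asort}$ of type

$$
\forall T\,R,\ (T\to T\to\mathsf{bool})\to(R\to R\to R)\to(R\to R\to R)\to(T\to R)\to R\to\mathsf{list}\,T\to R.
$$

It is *parametric* [10, 13] if, for all relations ${\approx}\subseteq T_1\times T_2$ and ${\sim}\subseteq R_1\times R_2$, its instances at $(T_1,R_1)$ and $(T_2,R_2)$ send related arguments to $\sim$-related results. Here Booleans are related when they are equal, lists when they have the same length and related entries, and functions when they send related arguments to related results.

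## 3 Stable mergesorts

We recall the characteristic property in its most general form (Section 3.1) and deduce correctness from it (Section 3.2).

### 3.1 Characterization

**Definition 3.1** ([4, Section 4.3.1]). A function $\mathsf{sort}$ has the *characteristic property* if there is a parametric abstract sort such that, for every type $T$, comparison $\le$ on $T$ and list $u$ over $T$,

$$
\mathsf{asort}\ (\le)\ (\curlywedge_\le)\ (\curlyvee_\le)\ \mathsf{single}\ [\,]\ u=\mathsf{sort}_\le\,u,\tag{3}
$$

$$
\mathsf{asort}\ (\le)\ \mathsf{cat}\ \mathsf{cat}\ \mathsf{single}\ [\,]\ u=u.\tag{4}
$$

In [4] this is called the extended characteristic property. The basic property, for non-tail-recursive mergesorts, is the special case in which $\mathsf{asort}$ ignores the comparison and the second binary operation.

### 3.2 Correctness proofs

Fix a function $\mathsf{sort}$ with the characteristic property, an arbitrary comparison $\le$ on $T$, and a list $s=[x_1,\dots,x_n]$ over $T$.

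We call $1,\dots,n$ the *positions*. For a list of positions $I=[i_1,\dots,i_m]$, we write $x_I=[x_{i_1},\dots,x_{i_m}]$. "Increasing" always means strictly increasing, so the subsequences of $s$ are the lists $x_I$ with $I$ increasing.

#### 3.2.1 The path invariant

**Definition 3.2** (Tournament of the input). For each pair of positions $i<j$, put

$$
i\prec j\ \text{ if }x_i\le x_j,\qquad j\prec i\ \text{ otherwise.}
$$

No position is related to itself. For an increasing list $I$, a *path through $I$* is a permutation of $I$ that is sorted by $\prec$.

Any two distinct positions are related in exactly one direction, but $\prec$ need not be transitive.

**Lemma 3.3** (Merging paths). *Let $P$ and $Q$ be lists of positions, both sorted by $\prec$, with $i<j$ for all $i\in P$ and $j\in Q$. Let $\odot$ be $\curlywedge$ or $\curlyvee$. Then $x_P\odot x_Q=x_S$ for some interleaving $S$ of $P$ and $Q$ that is sorted by $\prec$.*

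*Proof.* We use induction on the total length. If one list is empty, take the other as $S$. Suppose both are nonempty.

For $\curlywedge$, let $i$ and $j$ be the first entries of $P$ and $Q$, and name them $k,l$ so that $k\prec l$. Since $i<j$, we have $k=i$ exactly when $x_i\le x_j$. By (1), the output is $x_k$ followed by the merge of what remains once $k$ is removed. The induction hypothesis writes that merge as $x_{S'}$, with $S'$ a sorted interleaving of the remaining lists. The first entry of $S'$ is either $l$ or the successor of $k$ in its own list. In both cases $S=kS'$ is sorted by $\prec$.

For $\curlyvee$, let $k\prec l$ be the two last entries instead. By (2), the output ends with $x_l$. The induction hypothesis, applied after removing $l$, writes the rest as $x_{S'}$. The last entry of $S'$ is either $k$ or the predecessor of $l$ in its own list. In both cases $S=S'l$ is sorted by $\prec$. ∎

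**Lemma 3.4** (Path invariant). *For every increasing list $I$ of positions, there is a path $P$ through $I$ such that $\mathsf{sort}_\le\,x_I=x_P$.*

*Proof.* For lists $u,v$ over $T$, let $u\sim v$ mean:

> for every increasing $I$ with $x_I=u$, there is a path $P$ through $I$ with $x_P=v$.

Taking $P=I$ gives $[\,]\sim[\,]$ and $[a]\sim[a]$ for every $a$.

Suppose $u_1\sim v_1$ and $u_2\sim v_2$, and let $\odot$ be either merge. Any increasing $I$ with $x_I=u_1u_2$ splits as $I_1I_2$, with $x_{I_1}=u_1$ and $x_{I_2}=u_2$. Hence $v_1=x_{P_1}$ and $v_2=x_{P_2}$ for paths $P_1$ and $P_2$ through $I_1$ and $I_2$. Every position in $I_1$ is smaller than every position in $I_2$. Lemma 3.3 therefore gives a path $S$ through $I$ with $v_1\odot v_2=x_S$. This proves $u_1u_2\sim v_1\odot v_2$.

Now apply parametricity with equality on $T$ and with $\sim$ on $R_1=R_2=\mathsf{list}\,T$. We have just checked that the operations in (4) are related to those in (3), and the comparison and the input are related to themselves. Thus $u\sim\mathsf{sort}_\le\,u$ for every $u$. Take $u=x_I$. ∎

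#### 3.2.2 Sortedness and stability

The rest of the proof refers to neither merging nor $\mathsf{asort}$.

**Lemma 3.5.** *If $\le$ is total, then*

$$
i\prec j\iff x_i\le x_j\ \text{ and }\ (x_j\not\le x_i\ \text{ or }\ i<j).\tag{5}
$$

*If $\le$ is a total preorder, then $\prec$ is a strict linear order. Each increasing $I$ then has exactly one path through it, namely its enumeration in that order.*

*Proof.* For $i<j$, both sides of (5) say $x_i\le x_j$. For $j<i$, both say $x_j\not\le x_i$, by totality. For $i=j$, both are false.

For the second claim, only transitivity needs checking. If $i\prec j\prec k$, then $x_i\le x_j\le x_k$, so $x_i\le x_k$. If also $x_k\le x_i$, the three entries are equivalent, and (5) gives $i<j<k$. In either case $i\prec k$ by (5). ∎

**Theorem 3.6** (Correctness and stability, Cohen and Sakaguchi). *Let $\mathsf{sort}$ have the characteristic property. The following hold for every comparison $\le$ and every list $s$.*

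- **(a)** *$\mathsf{sort}_\le\,s$ is a permutation of $s$.*
- **(b)** *If $s$ is pairwise sorted by $\le$, then $\mathsf{sort}_\le\,s=s$.*
- **(c)** *If $\le$ is total and $s$ is pairwise sorted by a relation $\le'$, then $\mathsf{sort}_\le\,s$ is sorted by the relation*
$$a\le_{\rm lex}b\iff a\le b\ \text{ and }\ (b\not\le a\ \text{ or }\ a\le'b).$$
*In particular, taking $\le'$ to be always true, $\mathsf{sort}_\le\,s$ is sorted by $\le$ whenever $\le$ is total.*
- **(d)** *If $\le$ is a total preorder, then for every predicate $p$,*
$$\mathsf{filter}_p(\mathsf{sort}_\le\,s)=\mathsf{sort}_\le(\mathsf{filter}_p\,s).$$
- **(e)** *If $\le$ is a total preorder, then for every $a$, the entries equivalent to $a$ form the same subsequence in $\mathsf{sort}_\le\,s$ as in $s$.*

These are Lemmas 3.7 and 3.10, Theorems 3.11 and 3.16, and Corollary 3.17 of [4], in the extended form of its Section 4.3.4.

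*Proof.* By Lemma 3.4, $\mathsf{sort}_\le\,s=x_P$ for a path $P$ through $[1,\dots,n]$.

(a) The list $P$ is a permutation of $[1,\dots,n]$.

(b) By Definition 3.2, $\prec$ is now $<$. So $P=[1,\dots,n]$.

(c) Adjacent entries $i,j$ of $P$ satisfy the right side of (5), and $i<j$ implies $x_i\le'x_j$. Hence $x_i\le_{\rm lex}x_j$.

(d) Let $I$ be the increasing list of the positions $i$ for which $p(x_i)$ holds. Delete from $P$ the positions outside $I$. By Lemma 3.5, the result $P'$ is the unique path through $I$. Lemma 3.4 then gives

$$
\mathsf{sort}_\le(\mathsf{filter}_p\,s)=\mathsf{sort}_\le\,x_I=x_{P'}=\mathsf{filter}_p\,x_P.
$$

(e) Apply (d) with $p(b)$ meaning $a\equiv b$. The list $\mathsf{filter}_p\,s$ is pairwise sorted by $\le$, so by (b) sorting leaves it unchanged. ∎

#### 3.2.3 Remarks on the hypotheses

**Remark 3.7.** The proof never changes the element type or the comparison. It therefore needs $\mathsf{asort}$ only for the given $T$ and $\le$, and parametric only in $R$. For example, it applies to a mergesort for integers that chooses its cuts by doing arithmetic on the entries. The proof of (d) in [4] needs more, since it runs the sort on a list of indices.

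**Remark 3.8.** Part (c) cannot be obtained by showing that every mergesort equals one reference sort, such as insertion sort. Take a total comparison with $x_1\le x_2$, $x_2\le x_3$ and $x_1\not\le x_3$. Then

$$
([x_1]\curlywedge[x_2])\curlywedge[x_3]=[x_3,x_1,x_2],\qquad
[x_1]\curlywedge([x_2]\curlywedge[x_3])=[x_1,x_2,x_3].
$$

The outputs differ, although both follow paths in the cycle $1\prec2\prec3\prec1$.

## 4 Limitations

Unlike the proof in [4], ours has not been checked in a proof assistant. Table 1 compares mathematical arguments, and we make no claim about lines of code.

We simplify the implication from the characteristic property to correctness. To apply it to a particular program, one must still verify Definition 3.1 for that program, as [4] does for several implementations. Like [4], we treat only two-way merges.

## 5 Related work

The only earlier proof of Theorem 3.6 that we know is that of Cohen and Sakaguchi [4]. It proves (a), (b) and (c) by three separate inductions over the merge tree. These rely on three MathComp lemmas about merging: `perm_merge`, `allrel_merge` and `merge_stable_sorted`. For (d), it uses a fourth fact, the parametricity of merge, to derive the parametricity and then the naturality of the sort.

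We keep two ideas from that proof. The first is to relate (4) to (3) by parametricity, which is how its induction principle is obtained. The second is the order (5) on indices, together with the uniqueness of a list sorted by it, which ends its proof of (d).

The simplification comes from two changes. We define $\prec$ from the answers that the merges receive, so that it is a tournament for every comparison and one invariant yields (a), (b) and (c). We also quantify over all subsequences of a fixed list inside the relation $\sim$. The sorts of $s$ and of $\mathsf{filter}_p\,s$ then take place in the same tournament, and naturality is not needed to compare them.

Rédei [9] proved that every finite tournament has a Hamiltonian path. The connection between finding such paths and sorting is classical; see Bar-Noy and Naor [2], and see [1] for a mention of mergesort in this role. In particular, the forward merging of two paths in Lemma 3.3 is a known argument. Behera [3] sorts by merging Hamiltonian paths in acyclic comparison graphs and uses their uniqueness. The mergesort of the Rocq standard library [11] is proved sorted, in the adjacent sense, from totality alone.

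Leroy [7], Sternagel [12], and Leino and Lucio [6] prove the stability of particular mergesorts. So does the Lean library [5], which tags entries with their positions and breaks ties by the tags. Nipkow et al. [8] prove that stable sorting has a unique result. These stability results assume a transitive comparison. They give neither the implication from Definition 3.1 nor part (c) at full strength.

## 6 Conclusion

A function with the characteristic property returns a Hamiltonian path in the tournament of its input, for any comparison. Totality makes this path lexicographically sorted. Transitivity makes it unique, and hence compatible with deleting entries. The correctness theorem of Cohen and Sakaguchi thus follows from one induction on merging and one instance of parametricity.

## References

1. M. I. Andreica and N. Tapus. New algorithmic approaches for computing optimal network paths with several types of QoS constraints. arXiv:0912.0803, 2009.
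2. A. Bar-Noy and J. Naor. Sorting, minimal feedback sets, and Hamilton paths in tournaments. *SIAM J. Discrete Math.* 3 (1990), 7–20.
3. B. D. Behera. Sorting an array using the topological sort of a corresponding comparison graph. *Theoret. Comput. Sci.* 845 (2020), 76–97.
4. C. Cohen and K. Sakaguchi. A bargain for mergesorts: How to prove your mergesort correct and stable, almost for free. arXiv:2403.08173.
5. The Lean 4 core library, module `Init.Data.List.Sort.Lemmas`.
6. K. R. M. Leino and P. Lucio. An assertional proof of the stability and correctness of natural mergesort. *ACM Trans. Comput. Log.* 17 (2015).
7. X. Leroy. Merge sort over lists. Coq development, https://xavierleroy.org/coq/Mergesort.html.
8. T. Nipkow et al. *Functional Algorithms, Verified!* Online book.
9. L. Rédei. Ein kombinatorischer Satz. *Acta Litt. Sci. Szeged* 7 (1934), 39–43.
10. J. C. Reynolds. Types, abstraction and parametric polymorphism. *IFIP Congress*, 1983, 513–523.
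11. The Rocq (Coq) standard library, module `Sorting.Mergesort`.
12. C. Sternagel. Proof pearl: A mechanized proof of GHC's mergesort. *J. Autom. Reasoning* 51 (2013), 357–370.
13. P. Wadler. Theorems for free! *FPCA*, 1989, 347–359.

## A The remaining theory of stable sort functions

This appendix derives the other results listed in Appendix B of [4]. None of them is used above.

Sorting preserves length, emptiness, counts, membership, absence of duplicates and properties of all entries, by Theorem 3.6(a). In (b) and (c), "pairwise sorted" may be replaced by "sorted" when the relation concerned is transitive.

**Corollary A.1.** *Let $\le$ be a total preorder.*

1. *All functions with the characteristic property agree on $\le$.*
2. *If $t$ is a subsequence of $s$, then $\mathsf{sort}_\le\,t$ is a subsequence of $\mathsf{sort}_\le\,s$. If $t$ is also sorted, then $t$ itself is a subsequence of $\mathsf{sort}_\le\,s$.*
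3. *If $\mathsf{filter}_p\,s$ is sorted, it equals $\mathsf{filter}_p(\mathsf{sort}_\le\,s)$.*
4. *$\mathsf{sort}_\le(uv)=\mathsf{sort}_\le\,u\curlywedge\mathsf{sort}_\le\,v$. In particular, $\mathsf{sort}_\le$ agrees with insertion sort.*
5. *If $\le'$ is a total preorder, then $\mathsf{sort}_\le(\mathsf{sort}_{\le'}\,s)=\mathsf{sort}_{\le_{\rm lex}}\,s$.*
6. *If $\le$ is antisymmetric, then $\mathsf{sort}_\le\,s=\mathsf{sort}_\le\,t$ exactly when $t$ is a permutation of $s$.*

*Proof.*

1. The path given by Lemma 3.4 is unique, by Lemma 3.5.
2. Write $t=x_I$ with $I$ increasing. As in the proof of (d), the path through $I$ is a subsequence of the path through $[1,\dots,n]$. The second claim follows by (b).
3. Combine (d) and (b).
4. Take $s=uv$. By Lemmas 3.3 and 3.4, both sides follow a path through all positions, and there is only one. The case $u=[a]$ is the recursion of insertion sort.
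5. By Lemmas 3.4 and 3.5, the inner sort orders the positions by $\le'$ on their entries and then by $<$. The outer sort orders them by $\le$ and breaks ties by the preceding order. The final order compares by $\le$, then $\le'$, then $<$. This is the order (5) for the total preorder $\le_{\rm lex}$.
6. One direction follows from (a). For the other, the outputs are sorted permutations of each other. If they are nonempty, their heads are both least and so are equal by antisymmetry. Continue with the tails. ∎

Item 2 also gives the statements of [4] about masks, which encode subsequences, and about pairs of entries occurring in order.

The proofs apply totality, transitivity and antisymmetry only to entries of the lists concerned, and to $a$ in (e). So they also prove, without change, the variants in [4] that assume these properties only on a subset containing those elements.

Finally, [4] lists its two proof tools. Its induction principle is the last step of Lemma 3.4, taken for an arbitrary relation $\sim$ with the same closure properties. The other tool is naturality.

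**Lemma A.2.** *Let $f:T'\to T$, let $\le$ be any comparison on $T$, and put $a\le_f b\iff f(a)\le f(b)$. Writing $\mathsf{map}_f$ for entrywise application of $f$, we have*

$$
\mathsf{map}_f(\mathsf{sort}_{\le_f}\,s)=\mathsf{sort}_\le(\mathsf{map}_f\,s).
$$

*Proof.* By induction on (1) and (2), $\mathsf{map}_f$ carries each merge for $\le_f$ to the corresponding merge for $\le$, because their tests have the same answers. It also preserves singletons and the empty list. Apply parametricity with the graphs of $f$ and $\mathsf{map}_f$ as $\approx$ and $\sim$, and use (3) on both sides. ∎
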